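\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\Leb}{\mathcal L^n}
\newcommand{\Ha}{\mathcal H}
\newcommand{\MPC}{\operatorname{MPC}}
\newcommand{\ri}{\operatorname{ri}}
\newcommand{\rbd}{\operatorname{rbd}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pf}{\noindent\textbf{Proof:} }
\newcommand{\epf}{\hfill$\blacksquare$\par\medskip}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

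\title{Extreme Mean-Preserving Contractions\\ without a Boundary Assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sender whose payoff depends on posterior means chooses among the distributions that the prior dominates in convex order. We characterize the extreme points of this set in every dimension. If the prior has a density, a feasible distribution is extreme if and only if its conditional support is affinely independent in almost every irreducible component. Wang (2026) proved this equivalence assuming that the component boundaries are negligible. We show that the assumption is automatic: for any two measures in convex order the boundaries have a Lebesgue-null union, and a density disintegrates into densities on the components. Absolute continuity cannot be weakened to full Hausdorff dimension. For arbitrary priors we give a necessary and sufficient interpolation criterion, and we show that no component-by-component criterion exists. In moment persuasion with a prior density, some optimal signal is deterministic and induces at most $d+1$ posterior means in each $d$-dimensional region of a convex partition.
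\end{abstract}

\section{Introduction}

In moment persuasion, a sender designs a signal about a state in $\R^n$ and cares only about the posterior mean it induces. The distributions of posterior means that she can generate are the mean-preserving contractions of the prior $\mu_0$. They form a compact convex set $\MPC(\mu_0)$ and her objective is linear, so some extreme point of $\MPC(\mu_0)$ is optimal. A description of the extreme points therefore restricts the form of optimal signals for all payoffs at once.

For an atomless prior on an interval, \citet{kms} and \citet{absy} show that an extreme point reveals some states and divides the others into intervals, each with at most two posterior means. In higher dimensions the intervals are replaced by the irreducible components, or cells, of \citet{dmt}. These are disjoint relatively open convex sets, possibly uncountably many and of different dimensions. \citet[Theorem 2]{wang} proves that a contraction is extreme if and only if its conditional support is affinely independent in almost every cell, provided that the union $\V$ of the relative boundaries of the cells has prior probability zero.

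That proviso concerns the unknown contraction as well as the prior. Wang verifies it for prior densities when $n=1$, and when $n=2$ and $\V$ is measurable. For $n\ge3$ there is a real obstacle: \citet{larmana} constructed disjoint segments whose endpoints fill a set of positive volume. Wang leaves open whether such segments can be the cells of two measures in convex order, and asks for conditions on the primitives that make $\V$ negligible.

Theorem \ref{Th1} answers both questions. For every pair of measures in convex order, in every dimension, $\V$ has Lebesgue measure zero once a null set of cells is discarded. Moreover, a set that is negligible within each cell is Lebesgue null, so a prior density induces a density on almost every cell. The proof uses duality to find convex functions that are almost affine on the cells and grow quickly away from them. The symmetric sublevel sets of these functions are thin tubes around the cells, and the tubes obey a Vitali covering argument.

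Theorem \ref{Th2} is the resulting characterization. For every absolutely continuous prior with a finite first moment, extremality is equivalent to affine independence in almost every cell. Nothing is assumed about the contraction, and the state space need not be compact.

Section \ref{sec4} drops absolute continuity. The equivalence then fails, for $n\ge2$, even for priors that give a ball of radius $r$ mass $O(r^n\omega(r))$, where $\omega(r)$ tends to infinity arbitrarily slowly as $r\to0$. Theorem \ref{Th3} gives a criterion that is necessary and sufficient for every prior. It is a global condition, and an example shows that this is unavoidable.

Finally, Theorem \ref{Th4} shows that under a prior density every feasible distribution is induced by a deterministic signal. Together with Theorem \ref{Th2}, it yields an optimal deterministic signal with at most $d+1$ posterior means in each $d$-dimensional cell. This is the refinement of their Theorem 8 that \citet{dk} proposed and that Wang obtained under the boundary assumption. It also answers the question of \citet{kmsw} on the form of Lipschitz-exposed contractions with infinite support.

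The closest papers on extreme points are \citet{wang} and \citet{kmsw}; the latter proves the necessity of local affine independence for finitely supported contractions of a density. The necessity half of Theorem \ref{Th2} is due to Wang, and our proof keeps Wang's idea of bounding a perturbation by Jensen gaps. Our contribution to that theorem is sufficiency without the boundary assumption.

Theorem \ref{Th1} has antecedents in convex geometry. For the faces of a single convex body or function, negligibility of the boundaries is due to \citet{larmanb}, and absolute continuity of the conditional measures to \citet{cd}. Our tubes are a version of Macbeath regions, whose engulfing property goes back to \citet{elr}. The results on faces do not apply here, because the cells are in general described only by a sequence of convex functions \citep{dmt,os,st}. Indeed, for the finer paving attached to one martingale coupling, \citet{gkl} show that a density can disintegrate into point masses. Boundary sharing is also an issue in the duality theory of \citet{demarch}, whose standing assumption is verified there for absolutely continuous targets up to dimension three, and in general under the continuum hypothesis. Theorem \ref{Th1} gives the boundary part of that assumption for such targets in every dimension.

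Section \ref{sec2} establishes the geometry of the cells. Sections \ref{sec3} and \ref{sec4} treat extreme points with and without a prior density. Sections \ref{sec5} and \ref{sec6} turn to implementation and persuasion. The longer proofs are in the Appendix.

\section{Characterization}\label{sec2}

\subsection{Preliminaries and Notation}

Probability measures on $\R^n$ are Borel and have finite first moments. We write $\Leb$ for Lebesgue measure, $\Ha^d$ for $d$-dimensional Hausdorff measure, and $\ri$, $\rbd$ and $\aff$ for relative interior, relative boundary and affine hull. An affinely independent set has at most $n+1$ points.

Let $\Phi$ be the set of Lipschitz convex functions on $\R^n$. We write $\mu\preccurlyeq\mu_0$ if the \textbf{gap}
\[
\Delta(\varphi):=\int\varphi\,d\mu_0-\int\varphi\,d\mu
\]
is nonnegative for all $\varphi\in\Phi$, and we use the same notation for finite measures. The set of such $\mu$ is $\MPC(\mu_0)$. If $\mu_0$ is carried by a compact convex set, then so is every $\mu\in\MPC(\mu_0)$, which covers the setting of \citet{wang}.

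Let $\M(\mu,\mu_0)$ be the set of \textbf{martingale couplings}: laws $p(dx,dy)=\mu(dx)p_x(dy)$ of pairs $(Z,Y)$ with $Z\sim\mu$, $Y\sim\mu_0$ and $\E[Y\mid Z]=Z$. Here $Y$ is the state and $Z$ the posterior mean. This set is nonempty if and only if $\mu\preccurlyeq\mu_0$ \citep{strassen}.

If $\mu$ is the midpoint of two measures, they have the form $(1\pm h)\mu$ with $|h|\le1$. Both belong to $\MPC(\mu_0)$ if and only if
\begin{equation}\label{eq:pert}
\Big|\int\varphi h\,d\mu\Big|\le\Delta(\varphi)\qquad\text{for all }\varphi\in\Phi .
\end{equation}
So $\mu$ is extreme if and only if every $h$ with $|h|\le1$ that satisfies \eqref{eq:pert} vanishes $\mu$-a.e.

\subsection{Geometric Characterization}

Fix $\mu\in\MPC(\mu_0)$. Nonempty closed convex sets carry the Wijsman topology, in which $C_j\to C$ means $\dist(y,C_j)\to\dist(y,C)$ for every $y$. This is a Polish space. We use the following Borel form of \citet[Theorem 2.1]{dmt}.

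\begin{Proposition}[De March and Touzi]\label{pr1}
There are $\hat p\in\M(\mu,\mu_0)$ and a Borel set $G$ with $\mu(G)=1$ such that, writing $C_x$ for the closed convex hull of $\supp\hat p_x$ and $A_x=\ri C_x$:
\begin{itemize}
\item $x\in A_x$ for $x\in G$, and any two of the sets $A_x$, $x\in G$, are equal or disjoint;
\item $x\mapsto C_x$ is Borel on $G$;
\item every $p\in\M(\mu,\mu_0)$ satisfies $p_x(C_x)=1$ for $\mu$-a.e.\ $x$.
\end{itemize}
\end{Proposition}

The sets $A_x$, $x\in G$, are the \textbf{cells}. They are determined only for $\mu$-a.e.\ $x$, so we are free to delete $\mu$-null sets from $G$. In particular, we take $\hat p_x$ to be a Borel kernel with mean $x$ on $G$. Put
\[
\W=\bigcup_{x\in G}A_x,\qquad \V=\bigcup_{x\in G}\rbd A_x .
\]
For $y\in\W$ let $K(y)$ be the cell containing $y$; for measurability we identify a cell with its closure. Let $\lambda$ be the law of $K$ under $\mu$, and let $\mu_{\mid A}$ be the conditional law of $\mu$ given $K=A$. Making each point outside $\W$ a singleton cell gives a convex partition of $\R^n$ and leaves $\V$ unchanged. Assumption 1 of \citet{wang} is the condition $\mu_0(\V)=0$.

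\begin{Theorem}\label{Th1}
Let $\mu_0$ be arbitrary and $\mu\in\MPC(\mu_0)$. After a $\mu$-null set is deleted from $G$, the sets $\W$, $\V$ and the map $K$ are Borel, and:
\begin{itemize}
\item[(a)] $\Leb(\V)=0$;
\item[(b)] $\Leb(E)=0$ for every Borel set $E\subset\W$ such that $\Ha^{\dim A}(E\cap A)=0$ for every cell $A$.
\end{itemize}
\end{Theorem}

The proof is in Section \ref{subsec23}. In the later sections $G$ is always chosen as in the theorem. When $\mu_0(\W)=1$, we write $\mu_{0\mid A}$ for the conditional law of $\mu_0$ given $K=A$.

\begin{Corollary}\label{Co1}
If $\mu_0(\V)=0$, then $Y\in A_Z$ almost surely under every $p\in\M(\mu,\mu_0)$, the law of $K$ under $\mu_0$ is $\lambda$, and $\mu_{\mid A}\preccurlyeq\mu_{0\mid A}$ for $\lambda$-a.e.\ $A$. If $\mu_0\ll\Leb$, then all of this holds, and in addition $\mu_{0\mid A}\ll\Ha^{\dim A}$ for $\lambda$-a.e.\ $A$.
\end{Corollary}

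\pf Almost surely $Y\in C_Z\setminus\V\subset A_Z$, so $K(Y)=K(Z)$. Conditioning on this common value gives a martingale coupling of $\mu_{\mid A}$ and $\mu_{0\mid A}$.

Now let $\mu_0\ll\Leb$, so that $\mu_0(\V)=0$ by part (a). Let $E$ be the Borel set of $y\in\W$ for which $d=\dim K(y)\ge1$ and
\[
\limsup_{j\to\infty}j^d\mu_{0\mid K(y)}\big(B(y,1/j)\big)=\infty .
\]
By the differentiation theorem for measures, if $A$ has dimension $d\ge1$, then $E\cap A$ is $\Ha^d$-null and carries the part of $\mu_{0\mid A}$ that is singular to $\Ha^d$ on $A$. Part (b) gives $\mu_0(E)=0$. Hence this singular part vanishes for $\lambda$-a.e.\ $A$. The claim is trivial for singleton cells. \epf

\subsection{Why the Boundaries Are Negligible}\label{subsec23}

The proof of Theorem \ref{Th1} rests on three lemmas. The first bounds a convex function inside a cell by its average under $\hat p_x$.

Let $L_x=\aff C_x-x$, and let $P_x$ be the orthogonal projection onto $L_x$. The map $x\mapsto P_x$ is Borel, since $L_x$ is the range of the matrix $\int(y-x)(y-x)^{\top}(1+|y-x|^2)^{-1}\hat p_x(dy)$. For an integer $M\ge1$, let $\Gamma_M$ be the set of $(x,y)\in G\times\R^n$ such that
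\[
a(y+z)\le M\int a^+\,d\hat p_x\qquad\text{for all affine $a$ and all $z\in L_x$ with $|z|\le1/M$.}
\]

\begin{Lemma}\label{lm1}
The sets $\Gamma_M$ are Borel and increase with $M$. If $x\in G$ and $y\in A_x$, then $(x,y)\in\Gamma_M$ for large $M$. If $(x,y)\in\Gamma_M$, $z\in L_x$ and $|z|\le1/M$, then $y+z\in C_x$, and
\[
g(y+z)\le M\int g\,d\hat p_x\qquad\text{for every convex }g:\R^n\to[0,\infty).
\]
\end{Lemma}

\pf Monotonicity is clear. It suffices to test $a$ with rational coefficients and $z=P_xz'$ with $z'$ rational and $|z'|\le1/M$, so $\Gamma_M$ is Borel.

Let $Q\subset A_x$ be a closed ball of $\aff C_x$ centered at $y$. Fix a norm on the affine functions on $\aff C_x$. Those of norm one that are nonnegative somewhere on $Q$ form a compact set. Each of them is positive somewhere on $C_x$, hence somewhere on $\supp\hat p_x$. So the continuous function $a\mapsto\int a^+d\hat p_x$ has a positive minimum on this set, while $\max_Qa$ is bounded on it. By homogeneity, $(x,y)\in\Gamma_M$ for large $M$.

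Finally, if $y+z\notin C_x$, an affine function separating $y+z$ from $C_x$ violates the definition of $\Gamma_M$. The bound on $g$ follows by taking $a\le g$ with $a(y+z)=g(y+z)$. \epf

For $\varphi\in\Phi$ define the \textbf{Jensen gap} $J_\varphi(x)=\int\varphi\,d\hat p_x-\varphi(x)\ge0$, so that $\int J_\varphi\,d\mu=\Delta(\varphi)$. Let $\varphi^x$ be $\varphi$ minus a supporting affine function at $x$. Then $\int\varphi^xd\hat p_x=J_\varphi(x)$, and Lemma \ref{lm1} gives
\begin{equation}\label{eq:local}
0\le\varphi^x(y+z)\le MJ_\varphi(x)\qquad\text{if }(x,y)\in\Gamma_M,\ z\in L_x,\ |z|\le1/M .
\end{equation}

The second lemma is the dual form of the statement that no coupling leaves the closed cells. The third is the covering argument. Both are proved in the Appendix.

\begin{Lemma}\label{lm2}
Let $F\subset G$ be a nonempty compact set on which $x\mapsto C_x$ is continuous, and let $\varepsilon>0$. There are a convex $\varphi:\R^n\to\R$ and affine functions $\ell_x$, continuous in $x\in F$, such that $g_x=\varphi-\ell_x$ satisfies
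\[
g_x\ge\dist(\cdot,C_x)\quad\text{for all }x\in F,\qquad\int_F\int g_x\,d\hat p_x\,\mu(dx)\le\varepsilon .
\]
\end{Lemma}

Call a compact set $F\subset G$ \textbf{regular} if $x\mapsto C_x$ and $x\mapsto P_x$ are continuous on $F$, the dimension $d$ of $C_x$ is constant on $F$, and the following conditions hold.
\begin{itemize}
\item[(R1)] There is an orthogonal projection $P$ of rank $d$ with $\|P_x-P\|\le1/2$ for all $x\in F$.
\item[(R2)] There is $r>0$ such that $x+D_x\subset C_x$ for all $x\in F$, where $D_x=\{z\in L_x:|z|\le r\}$.
\item[(R3)] For every large integer $k$ there are a convex $\varphi_k:\R^n\to\R$ and affine functions $\ell_{k,x}$ such that, for all $x\in F$, the function $g_{k,x}=\varphi_k-\ell_{k,x}$ satisfies
\[
g_{k,x}\ge k\dist(\cdot,C_x)\ \text{ on }\R^n,\qquad g_{k,x}\le1/2\ \text{ on }x+D_x .
\]
\end{itemize}

\begin{Lemma}\label{lm3}
Let $F$ be regular with $d\ge1$, and let $R\subset F\times\R^n$ be compact. Suppose that its sections satisfy $R_x\subset C_x$ and $\Ha^d(R_x)=0$, and that $R_x=R_{x'}$ whenever $C_x=C_{x'}$. Then $\Leb\big(\bigcup_{x\in F}R_x\big)=0$.
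\end{Lemma}

\noindent\textbf{Proof of Theorem \ref{Th1}:} We first cover $\mu$-almost all of $G$ by countably many regular sets. By Lemma \ref{lm1}, each $x\in G$ has $(x,x)\in\Gamma_M$ for some $M$. Lusin's theorem and a countable subdivision give countably many compact sets $F$, covering almost all of $G$, on each of which $C_x$ and $P_x$ are continuous, $d$ is constant, (R1) holds, and $(x,x)\in\Gamma_M$ for a fixed $M$. Then (R2) holds with $r=1/M$.

On such an $F$, apply Lemma \ref{lm2} with $\varepsilon=2^{-k}/k$ and multiply the resulting functions by $k$. This gives $g_{k,x}\ge k\dist(\cdot,C_x)$, and $\sum_k\int g_{k,x}\,d\hat p_x<\infty$ for $\mu$-a.e.\ $x\in F$. Hence the Borel sets
\[
\Big\{x\in F:\int g_{k,x}\,d\hat p_x\le\tfrac1{2M}\text{ for all }k\ge j\Big\},\qquad j\ge1,
\]
exhaust $F$ up to a $\mu$-null set. By Lemma \ref{lm1}, their compact subsets satisfy (R3). Inner regularity of $\mu$ gives the desired cover. We replace $G$ by its union.

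Let $F$ be a member of the cover. The set $\{(x,y):x\in F,\ y\in C_x\}$ is closed. So is $\{(x,y):x\in F,\ y\in\rbd A_x\}$. Indeed, $y\in C_x$ is a relative boundary point exactly when some unit vector $u$ with $P_xu=u$ satisfies $u\cdot(z-y)\le0$ for all $z\in C_x$, and this condition passes to limits. The difference of the two sets is therefore $\sigma$-compact. Taking projections shows that $\V$, $\W$ and the preimage under $K$ of any closed set are $\sigma$-compact. This proves the measurability claims.

Members of the cover with $d=0$ contribute nothing to $\V$ in (a) or to $E$ in (b), so let $d\ge1$. The relative boundary of a $d$-dimensional convex set is $\Ha^d$-null. For (a), apply Lemma \ref{lm3} with $R_x=\{y\in\rbd A_x:|y|\le N\}$, and take the union over $N$ and $F$. For (b), we may assume that $E$ is compact, by inner regularity. Apply Lemma \ref{lm3} with $R_x=E\cap C_x$, which lies in the $\Ha^d$-null set $(E\cap A_x)\cup\rbd A_x$. \epf

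\section{Extreme Points}\label{sec3}

To prove necessity we must perturb $\mu$ in uncountably many cells at once. The next lemma does this by sampling, which avoids any measurable selection.

Let $\rho$ be a probability measure on $\R^n$, and let $\kappa$ be a Borel map, defined $\rho$-a.e., into a Polish space. Draw a value of $\kappa$ from its law under $\rho$. Then draw $X_1,\dots,X_{n+2}$ independently from the conditional law of $\rho$ given that value. Each $X_i$ has law $\rho$.

\begin{Lemma}\label{lm4}
Suppose that, with positive probability, the conditional law of $\rho$ does not have affinely independent support. Then there is a random vector $\beta\in\R^{n+2}$, not almost surely zero, with
\[
\sum_i|\beta_i|\le n+2,\qquad\sum_i\beta_i=0,\qquad\sum_i\beta_iX_i=0,
\]
and with the following property. For every event $S$ such that $S\cap\{\beta\ne0\}$ has positive probability, the signed measure $\E[\mathbf 1_S\sum_i\beta_i\delta_{X_i}]$ equals $h\rho$ for a bounded nonzero $h$, and $\int b(\kappa(x))\,(1,x)\,h(x)\,\rho(dx)=0$ for every bounded Borel $b$.
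\end{Lemma}

\pf If a conditional support has at least $n+2$ points, the $X_i$ are distinct with positive conditional probability. If it has fewer, the sample contains all of its points with positive conditional probability. So the set $\{X_1,\dots,X_{n+2}\}$ is affinely dependent with positive probability.

Let $\mathcal D$ be the random subspace $\{v\in\R^{n+2}:\sum_iv_i(1,X_i)=0\}$. On the event just described, some $v\in\mathcal D$ has $\sum_iv_i\delta_{X_i}\ne0$. Then $\sum_iv_if(X_i)\ne0$ for the indicator $f$ of some ball with rational center and radius. There are countably many such $f$. Hence, for one of them, the orthogonal projection $\beta$ of $(f(X_i))_i$ onto $\mathcal D$ is nonzero with positive probability. It is a Borel function of the sample, and $\sum_i|\beta_i|\le\sqrt{n+2}\,|\beta|\le n+2$.

The signed measure is dominated by a multiple of $\rho$, so it has a bounded density $h$. It is nonzero because $\int fh\,d\rho=\E[\mathbf 1_S|\beta|^2]>0$. The last identity holds because all the $X_i$ have the same value of $\kappa$ and $\beta\in\mathcal D$. \epf

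\begin{Theorem}\label{Th2}
Let $\mu_0$ be absolutely continuous. Then $\mu\in\MPC(\mu_0)$ is an extreme point of $\MPC(\mu_0)$ if and only if $\mu_{\mid A}$ has affinely independent support for $\lambda$-a.e.\ cell $A$.

For an arbitrary prior the condition is necessary, and it is sufficient whenever the singular part of $\mu_0$ gives no mass to $\V$.
\end{Theorem}

\pf Necessary condition: Suppose the condition fails, and apply Lemma \ref{lm4} with $\rho=\mu$ and $\kappa=K$. Almost surely all the $X_i$ lie in $A_{X_1}$. By Lemma \ref{lm1}, the events
\[
S_M=\{(X_1,X_i)\in\Gamma_M\text{ for all }i\}
\]
increase to an event of probability one. Choose $M$ such that $S_M\cap\{\beta\ne0\}$ has positive probability, and let $h$ be the corresponding density. For $\varphi\in\Phi$, inequality \eqref{eq:local} gives, on $S_M$,
\[
\Big|\sum_i\beta_i\varphi(X_i)\Big|=\Big|\sum_i\beta_i\varphi^{X_1}(X_i)\Big|\le(n+2)MJ_\varphi(X_1).
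\]
Taking expectations, $|\int\varphi h\,d\mu|\le(n+2)M\Delta(\varphi)$. A small multiple of $h$ satisfies \eqref{eq:pert}, so $\mu$ is not extreme.

Sufficient condition: By Theorem \ref{Th1}(a), the hypothesis on the prior gives $\mu_0(\V)=0$. Suppose that $(1\pm h)\mu\in\MPC(\mu_0)$, and choose martingale couplings $p^\pm$ of these measures with $\mu_0$. Their average lies in $\M(\mu,\mu_0)$. By Corollary \ref{Co1}, $K(Y)=K(Z)$ almost surely under the average, hence under both $p^+$ and $p^-$. For bounded Borel $b$, the martingale property then gives
\[
\int b(K(x))\,(1,x)\,(1\pm h(x))\,\mu(dx)=\int b(K(y))\,(1,y)\,\mu_0(dy).
\]
Subtracting the two identities, we get $\int(1,x)\,h(x)\,\mu_{\mid A}(dx)=0$ for $\lambda$-a.e.\ $A$. Affine independence forces $h=0$ on $\supp\mu_{\mid A}$. Thus $h=0$ $\mu$-a.e. \epf

\section{When the Prior Has No Density}\label{sec4}

\citet[Example 2]{wang} shows that atoms of the prior can destroy sufficiency. Our first example shows that an arbitrarily mild singularity is enough.

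\begin{Example}\label{ex1}\normalfont
Let $n\ge2$, and let $\omega:(0,1]\to[1,\infty)$ be nonincreasing with $\omega(r)\to\infty$ as $r\to0$. We construct a compactly supported prior with
\begin{equation}\label{eq:frost}
\mu_0(B(y,r))\le c\,r^n\omega(r)\qquad\text{for all $y$ and all }r\le1,
\end{equation}
and a non-extreme $\mu\in\MPC(\mu_0)$ for which almost every $\mu_{\mid A}$ is a point mass. For bounded $\omega$, inequality \eqref{eq:frost} would imply absolute continuity, so Theorem \ref{Th2} is sharp on this scale. For $\omega(r)=1+\log(1/r)$, the prior vanishes on all sets of Hausdorff dimension less than $n$.

Choose integers $1\le N_1<N_2<\cdots$ with $\omega(2^{-N_j})\ge2^j$. Let $S$ be uniform on $[0,1]^{n-1}$, let $\xi_1,\xi_2,\dots$ be the binary digits of its first coordinate, and put $f(S)=\sum_j2^{-j}\xi_{N_j}$. Let $\nu$ be the law of $(S,f(S))$. Membership in a dyadic cube of side $2^{-m}$ fixes the first $m$ digits of each coordinate of $S$, as well as $\xi_{N_1},\dots,\xi_{N_m}$. At most $t(m)=\#\{j:N_j\le m\}$ digits are counted twice. So the cube has $\nu$-measure at most $2^{-nm+t(m)}\le2^{-nm}\omega(2^{-m})$.

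Let $\mu_0$ be the average of the translates of $\nu$ by $\pm(0,\dots,0,1)$. It satisfies \eqref{eq:frost}. Since $\nu\preccurlyeq\mu_0$ and $\nu\ne\mu_0$, the contraction $\mu=(\nu+\mu_0)/2$ is not extreme. The first $n-1$ coordinates have the same second moments under $\mu$ and $\mu_0$, so every martingale coupling preserves them. The coupling is therefore unique: it splits $(s,f(s))$ equally between the points $(s,f(s)\pm1)$ and leaves those two points fixed. The cells are the open vertical segments between these points, and their endpoints. Each cell carries a single posterior mean.
\end{Example}

The next example shows that, for general priors, extremality is not determined by the cells, the conditional distributions and the null sets.

\begin{Example}\label{ex2}\normalfont
Let $n=1$. For $i\ge0$ put $a_i=1-2^{-i}$ and $\rho_i=\frac23\delta_{a_i}+\frac13\delta_{a_{i+1}}$, and let $x_i$ be the mean of $\rho_i$. For $t\in(0,1)$ define
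\[
\mu=\frac12\delta_0+\frac{1-t}2\sum_{i\ge0}t^i\delta_{x_i},\qquad
\mu_0=\frac12\delta_0+\frac{1-t}2\sum_{i\ge0}t^i\rho_i .
\]
Each function $(y-a_i)^+$ has zero gap, so no martingale coupling crosses any $a_i$. The unique coupling therefore fixes $0$ and sends $x_i$ to $\rho_i$. The cells $\{0\}$ and $(a_i,a_{i+1})$, the kernel $\hat p_x$, the laws $\mu_{\mid A}$, and the null sets of $\mu$ and $\mu_0$ do not depend on $t$.

Let $\sigma$ be a signed measure with $|\sigma|\le\mu$, and put $\sigma_i=\sigma(\{x_i\})$. Martingale couplings of $\mu\pm\sigma$ with $\mu_0$ average to the unique coupling above, so they must use the same kernel. Hence both measures $\mu\pm\sigma$ are feasible if and only if $\sigma(\{0\})\delta_0+\sum_i\sigma_i\rho_i=0$. This means that $\sigma(\{0\})=-\frac23\sigma_0$ and $\sigma_i=(-\frac12)^i\sigma_0$. A nonzero solution with $|\sigma|\le\mu$ exists exactly when $t\ge1/2$. So $\mu$ is extreme if and only if $t<1/2$.
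\end{Example}

A criterion for all priors must therefore be global and quantitative. A finite set is affinely independent when every function on it is the restriction of an affine function. The general criterion replaces affine functions by differences of convex functions with small gaps. Part (a) below is an analogue for the convex order of the density criterion of \citet{douglas}.

For finitely supported $\mu$ there is an exact version. In that case every martingale coupling has a density with respect to $\mu\otimes\mu_0$. Taking a countable mixture that maximizes the measure of the set where the density is positive, we obtain $\bar p\in\M(\mu,\mu_0)$ with $p\ll\bar p$ for all $p\in\M(\mu,\mu_0)$.

\begin{Theorem}\label{Th3}
Let $\mu_0$ be arbitrary and $\mu\in\MPC(\mu_0)$.
\begin{itemize}
\item[(a)] $\mu$ is extreme if and only if, for every $f\in L^1(\mu)$,
\[
N(f):=\inf_{\varphi,\psi\in\Phi}\Big\{\Delta(\varphi)+\Delta(\psi)+\int|f-(\varphi-\psi)|\,d\mu\Big\}=0 .
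\]
\item[(b)] Suppose $\mu$ has finite support. Then $\mu$ is extreme if and only if, for every $f:\supp\mu\to\R$, there are affine functions $\ell_x$ with $\ell_x(x)=f(x)$ and a Borel function $\psi$ such that $\ell_x(y)=\psi(y)$ for $\bar p$-a.e.\ $(x,y)$.
\end{itemize}
\end{Theorem}

\pf (a) If $|h|\le1$ and \eqref{eq:pert} holds, then $|\int fh\,d\mu|\le N(f)$ for all $f$. So $N\equiv0$ implies $h=0$.

Conversely, $N$ is a seminorm on $L^1(\mu)$ with $N(u)\le\int|u|\,d\mu$, and $N(\varphi)\le\Delta(\varphi)$ for $\varphi\in\Phi$. If $N(f)>0$, the Hahn--Banach theorem gives a linear functional that is dominated by $N$ and is positive at $f$. It has the form $u\mapsto\int uh\,d\mu$ with $|h|\le1$. This $h$ is nonzero and satisfies \eqref{eq:pert}.

(b) Suppose the interpolation property holds and $(1\pm h)\mu\in\MPC(\mu_0)$. Martingale couplings $p^\pm$ of these measures with $\mu_0$ average to an element of $\M(\mu,\mu_0)$, so $p^\pm\ll\bar p$. Hence
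\[
\int f\,(1\pm h)\,d\mu=\int\ell_x(y)\,dp^\pm=\int\psi\,d\mu_0 .
\]
Thus $\int fh\,d\mu=0$ for every $f$, and $h=0$.

Conversely, let $\mu$ be extreme, and take expectations under $\bar p$. For bounded $u=u(Z,Y)$ with $\E[u\mid Y]=0$, put $h_u=\E[u\mid Z]$ and $b_u=\E[u\,(Y-Z)\mid Z]$. If $b_u=0$ and $\varepsilon$ is small, then $(1\pm\varepsilon u)\bar p$ are martingale couplings of $(1\pm\varepsilon h_u)\mu$ with $\mu_0$, so $h_u=0$. The functional $u\mapsto\int fh_u\,d\mu$ therefore vanishes on the kernel of the finite-rank map $u\mapsto b_u$. It follows that it equals $-\int H\cdot b_u\,d\mu$ for some $H:\supp\mu\to\R^n$.

Put $\ell_x(y)=f(x)+H(x)\cdot(y-x)$. Then $\E[u\,\ell_Z(Y)]=0$ for all such $u$. Taking $u=v-\E[v\mid Y]$ with $v$ an arbitrary bounded function shows that $\ell_Z(Y)=\E[\ell_Z(Y)\mid Y]$ almost surely. \epf

\section{Implementations}\label{sec5}

A martingale coupling implements $\mu$ by a signal that may be random. The conditional densities of Corollary \ref{Co1} make randomization unnecessary.

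\begin{Theorem}\label{Th4}
Let $\mu_0$ be absolutely continuous and $Y\sim\mu_0$. For every $\mu\in\MPC(\mu_0)$ there is a Borel map $T:\R^n\to\R^n$ such that $T(Y)\sim\mu$ and $\E[Y\mid T(Y)]=T(Y)$.
\end{Theorem}

For atomless priors on the line this is due to \citet{nwz}, who also raise the question in higher dimensions. \citet{ercan} constructs such maps when $\mu$ is countably supported, and under hypotheses that let the cell be recovered from the state and make the conditional priors atomless. Ercan also shows that conditional atomlessness alone is not enough. The new point here is that a prior density supplies both properties for every $\mu$. The Appendix gives a direct proof from Corollary \ref{Co1}.

\section{Moment Persuasion}\label{sec6}

Let the sender's indirect payoff $U:\R^n\to\R$ be upper semicontinuous, with $|U(x)|\le c(1+|x|)$. This includes every bounded upper semicontinuous payoff on a compact convex state space, extended by its infimum. The sender solves
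\[
\max_{\mu\in\MPC(\mu_0)}\int U\,d\mu .
\]

\begin{Corollary}\label{Co2}
Let $\mu_0$ be absolutely continuous. There are an optimal deterministic signal and a partition of $\mu_0$-almost all states into relatively open convex cells such that, almost surely, the posterior mean lies in the same cell as the state. Conditional on a cell of dimension $d$, the posterior mean takes at most $d+1$ values, and these are affinely independent. If the optimal distribution of posterior means is unique, it has this form.
\end{Corollary}

\pf Every $\mu\in\MPC(\mu_0)$ satisfies $\int(|x|-t)^+d\mu\le\int(|x|-t)^+d\mu_0$ for all $t$. So $\MPC(\mu_0)$ is tight and has uniformly integrable first moments. It is therefore weakly compact, and the objective is affine and upper semicontinuous on it. By Bauer's maximum principle, some extreme point $\mu$ is optimal. Theorem \ref{Th4} implements $\mu$ deterministically, Corollary \ref{Co1} places the state in the cell of its posterior mean, and Theorem \ref{Th2} gives affine independence. \epf

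In Theorem 8 of \citet{dk}, the payoff is differentiable, and a region may contain infinitely many posterior means when $n\ge2$. Corollary \ref{Co2} gives the finite bound they proposed, with no smoothness of the payoff or of the density. Its last sentence applies in particular to the Lipschitz-exposed points of \citet{kmsw}. Each of them is described by a possibly uncountable family of convex sets on which $\mu_{\mid A}\preccurlyeq\mu_{0\mid A}$ and $\mu_{\mid A}$ has affinely independent support. Fully revealed states appear as singleton cells.

\section{Conclusion}

For priors with a density, the one-dimensional description of extreme contractions extends to all dimensions without further conditions. The reason is geometric: irreducible components cannot be arranged so that their boundaries occupy positive volume. Only the singular part of a prior can link different cells, and when it does, extremality is decided by a global interpolation property.

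Two problems remain open here. We have not determined exactly which singular priors obey the local criterion for every contraction. Nor have we characterized the extreme points that are unique optima for some payoff.

\begin{thebibliography}{99}
\bibitem[Arieli et~al.(2023)]{absy} Arieli, I., Babichenko, Y., Smorodinsky, R., and Yamashita, T. (2023). Optimal persuasion via bi-pooling. \emph{Theoretical Economics}, 18(1):15--36.

\bibitem[Beiglb\"ock et~al.(2013)]{bhp} Beiglb\"ock, M., Henry-Labord\`ere, P., and Penkner, F. (2013). Model-independent bounds for option prices: a mass transport approach. \emph{Finance and Stochastics}, 17(3):477--501.

\bibitem[Caravenna and Daneri(2010)]{cd} Caravenna, L. and Daneri, S. (2010). The disintegration of the Lebesgue measure on the faces of a convex function. \emph{Journal of Functional Analysis}, 258(11):3604--3661.

\bibitem[De~March(2018)]{demarch} De March, H. (2018). Quasi-sure duality for multi-dimensional martingale optimal transport. arXiv:1805.01757.

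\bibitem[De~March and Touzi(2019)]{dmt} De March, H. and Touzi, N. (2019). Irreducible convex paving for decomposition of multidimensional martingale transport plans. \emph{Annals of Probability}, 47(3):1726--1774.

\bibitem[Douglas(1964)]{douglas} Douglas, R. G. (1964). On extremal measures and subspace density. \emph{Michigan Mathematical Journal}, 11:243--246.

\bibitem[Dworczak and Kolotilin(2024)]{dk} Dworczak, P. and Kolotilin, A. (2024). The persuasion duality. \emph{Theoretical Economics}, 19(4):1701--1755.

\bibitem[Dynkin and Evstigneev(1976)]{de} Dynkin, E. B. and Evstigneev, I. V. (1976). Regular conditional expectations of correspondences. \emph{Theory of Probability and Its Applications}, 21(2):325--338.

\bibitem[Ercan(2026)]{ercan} Ercan, E. (2026). Vector balancing in convex order. arXiv:2609.38228.

\bibitem[Ewald et~al.(1970)]{elr} Ewald, G., Larman, D. G., and Rogers, C. A. (1970). The directions of the line segments and of the $r$-dimensional balls on the boundary of a convex body in Euclidean space. \emph{Mathematika}, 17:1--20.

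\bibitem[Ghoussoub et~al.(2019)]{gkl} Ghoussoub, N., Kim, Y.-H., and Lim, T. (2019). Structure of optimal martingale transport plans in general dimensions. \emph{Annals of Probability}, 47(1):109--164.

\bibitem[Kleiner et~al.(2021)]{kms} Kleiner, A., Moldovanu, B., and Strack, P. (2021). Extreme points and majorization: Economic applications. \emph{Econometrica}, 89(4):1557--1593.

\bibitem[Kleiner et~al.(2024)]{kmsw} Kleiner, A., Moldovanu, B., Strack, P., and Whitmeyer, M. (2024). The extreme points of fusions. arXiv:2409.10779.

\bibitem[Larman(1971a)]{larmana} Larman, D. G. (1971a). A compact set of disjoint line segments in $E^3$ whose end set has positive measure. \emph{Mathematika}, 18(1):112--125.

\bibitem[Larman(1971b)]{larmanb} Larman, D. G. (1971b). On a conjecture of Klee and Martin for convex bodies. \emph{Proceedings of the London Mathematical Society}, 23:668--682.

\bibitem[Lindenstrauss(1966)]{lind} Lindenstrauss, J. (1966). A short proof of Liapounoff's convexity theorem. \emph{Journal of Mathematics and Mechanics}, 15:971--972.

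\bibitem[Nutz et~al.(2024)]{nwz} Nutz, M., Wang, R., and Zhang, Z. (2024). Martingale transports and Monge maps. \emph{Annals of Applied Probability}, 34(6). arXiv:2209.14432.

\bibitem[Ob{\l}\'oj and Siorpaes(2017)]{os} Ob{\l}\'oj, J. and Siorpaes, P. (2017). Structure of martingale transports in finite dimensions. arXiv:1702.08433.

\bibitem[Schachermayer and Tschiderer(2024)]{st} Schachermayer, W. and Tschiderer, B. (2024). The decomposition of stretched Brownian motion into Bass martingales. arXiv:2406.10656.

\bibitem[Sion(1958)]{sion} Sion, M. (1958). On general minimax theorems. \emph{Pacific Journal of Mathematics}, 8:171--176.

\bibitem[Strassen(1965)]{strassen} Strassen, V. (1965). The existence of probability measures with given marginals. \emph{Annals of Mathematical Statistics}, 36(2):423--439.

\bibitem[Villani(2009)]{villani} Villani, C. (2009). \emph{Optimal Transport: Old and New}. Springer.

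\bibitem[Wang(2026)]{wang} Wang, X. (2026). Convex order and moment persuasion. arXiv:2609.13696.
\end{thebibliography}

\appendix
\section{Omitted Proofs}

\noindent\textbf{Proof of Lemma \ref{lm2}.}
We follow the duality argument of \citet{bhp}. Put $c(x,y)=\dist(y,C_x)$ for $x\in F$, and $c(x,y)=0$ otherwise. This function is upper semicontinuous and $0\le c(x,y)\le|x-y|$. By Proposition \ref{pr1}, $\int c\,dp=0$ for every $p\in\M(\mu,\mu_0)$.

Let $\Pi$ be the weakly compact convex set of all couplings of $\mu$ and $\mu_0$. For $p\in\Pi$ and bounded continuous $H:\R^n\to\R^n$, define
\[
I(p,H)=\int\big[c(x,y)-H(x)\cdot(y-x)\big]\,dp .
\]
With $b=1+\|H\|_\infty$, the cost
\[
\tilde c(x,y)=b(|x|+|y|)-c(x,y)+H(x)\cdot(y-x)
\]
is nonnegative and lower semicontinuous. Since the marginals are fixed, $I$ is upper semicontinuous in $p$. It is also continuous in $H$ and affine in each variable. The infimum of $I(p,H)$ over $H$ is $0$ if $p$ is a martingale coupling, and $-\infty$ otherwise. The minimax theorem \citep{sion} gives $\inf_H\sup_pI=\sup_p\inf_HI=0$. Fix $H$ with $\sup_pI(p,H)<\varepsilon$.

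Kantorovich duality \citep[Theorem 5.10]{villani} states that $\min_{p\in\Pi}\int\tilde c\,dp$ is the supremum of $\int u\,d\mu+\int v\,d\mu_0$ over bounded continuous $u,v$ with $u(x)+v(y)\le\tilde c(x,y)$. Take a nearly optimal pair, and put $\alpha(x)=b|x|-u(x)$ and $\psi(y)=b|y|-v(y)$. Then
\[
\alpha(x)+\psi(y)\ge c(x,y)-H(x)\cdot(y-x),\qquad\int\alpha\,d\mu+\int\psi\,d\mu_0<\varepsilon .
\]
Set $\ell_x(y)=-\alpha(x)-H(x)\cdot(y-x)$. For every $x$ we have $\psi-\ell_x\ge c(x,\cdot)\ge0$. The martingale property gives $\iint(\psi-\ell_x)\,d\hat p_x\,\mu(dx)<\varepsilon$. The function
\[
\varphi=\sup_{x\in F}\big[\ell_x+\dist(\cdot,C_x)\big]
\]
is convex and at most $\psi$. For $x\in F$ it satisfies $\dist(\cdot,C_x)\le\varphi-\ell_x\le\psi-\ell_x$, which proves both claims. \epf

\noindent\textbf{Proof of Lemma \ref{lm3}.}
For large $k$ and $x\in F$, define
\[
B_{k,x}=\{z\in\R^n:|z|\le r,\ g_{k,x}(x+z)\le1,\ g_{k,x}(x-z)\le1\},\qquad T_{k,x}=x+\tfrac12B_{k,x}.
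\]
The set $B_{k,x}$ is compact, convex and symmetric. By (R3), it contains $D_x$ and has nonempty interior. We call $T_{k,x}$ a tube. In Steps 1 and 2, $k$ is fixed and omitted.

\step{Step 1: Engulfing.} We claim that $T_x\cap T_{x'}\ne\emptyset$ implies $B_{x'}\subset16B_x$.

Write a common point as $w=x+z/2=x'+z'/2$, with $z\in B_x$ and $z'\in B_{x'}$, and let $u\in B_{x'}$. The points $w\pm u/2$ lie in $x'+B_{x'}$, so $g_{x'}(w\pm u/2)\le1$. The function $a=g_x-g_{x'}$ is affine, and $g_x,g_{x'}\ge0$. Hence
\[
a(w)\le g_x(w)\le1,\qquad a(w\mp u/2)\ge-1 .
\]
It follows that $a(w\pm u/2)=2a(w)-a(w\mp u/2)\le3$, and so $g_x(w\pm u/2)\le4$.

The point $x\pm u/4$ is the midpoint of $w\pm u/2$ and $x-z/2$, and $g_x(x-z/2)\le1$. Thus $g_x(x\pm u/4)\le5/2$. Since $g_x(x)\le1/2$, convexity gives
\[
g_x(x\pm u/16)\le\tfrac34\cdot\tfrac12+\tfrac14\cdot\tfrac52=1 .
\]
So $u/16\in B_x$, which proves the claim.

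Now choose $r'$ with $|y-x|\le r'$ for all $(x,y)\in R$, and put $\Lambda=9+16r'/r$. Suppose that $T_x$ meets $T_{x'}$ and $y\in R_{x'}$. Then $x'-x=(z-z')/2\in9B_x$, and $y-x'\in(r'/r)D_{x'}\subset(16r'/r)B_x$. Therefore
\begin{equation}\label{eq:engulf}
T_x\cap T_{x'}\ne\emptyset\quad\Longrightarrow\quad R_{x'}\subset x+\Lambda B_x .
\end{equation}

\step{Step 2: A volume estimate.} There is a constant $c$, depending only on $n,d,r,\Lambda$, such that for every Borel subset $N$ of the range of $P$,
\begin{equation}\label{eq:vol}
\Leb\{z\in\Lambda B_x:Pz\in N\}\le c\,\Ha^d(N)\,\Leb(T_x).
\end{equation}
To see this, let $B^0=B_x\cap\ker P$. By symmetry and convexity, each slice of $\Lambda B_x$ parallel to $\ker P$ lies in a translate of $2\Lambda B^0$. So the left side of \eqref{eq:vol} is at most $(2\Lambda)^{n-d}\Ha^{n-d}(B^0)\,\Ha^d(N)$.

On the other hand, (R1) gives $|Pz|\ge|z|/2$ on $L_x$. Hence $PD_x$ contains the ball of radius $r/2$ in the range of $P$. Since $B_x\supset\frac12(D_x+B^0)$, Fubini's theorem gives
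\[
\Leb(T_x)=2^{-n}\Leb(B_x)\ge4^{-n}\,v_d\,(r/2)^d\,\Ha^{n-d}(B^0),
\]
where $v_d$ is the volume of the $d$-dimensional unit ball. The two bounds yield \eqref{eq:vol}.

\step{Step 3: Tubes that meet have nearly the same cell.} Let $N_{k,x}$ be the closure of
\[
\{P(y-x):y\in R_{x'}\text{ for some }x'\in F\text{ with }T_{k,x'}\cap T_{k,x}\ne\emptyset\}.
\]
We claim that $\eta_k:=\sup_{x\in F}\Ha^d(N_{k,x})\to0$.

Otherwise there are $\eta>0$ and, along a subsequence, points $x_k\to x\in F$ with $\Ha^d(N_{k,x_k})\ge\eta$. The set $P(R_x-x)$ is compact and $\Ha^d$-null. It therefore has an open neighborhood $O$ in the range of $P$ whose closure has measure less than $\eta$; if $R_x$ is empty, take $O=\emptyset$. Consequently there are
\[
x_k'\in F,\qquad y_k\in R_{x_k'},\qquad w_k\in T_{k,x_k}\cap T_{k,x_k'}\qquad\text{with }P(y_k-x_k)\notin O .
\]
Pass to a further subsequence along which $x_k'\to x'$, $y_k\to y$ and $w_k\to w$. Then $y\in R_{x'}$ and $P(y-x)\notin O$.

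Since $2w_k-x_k\in x_k+B_{k,x_k}$, condition (R3) gives $\dist(2w_k-x_k,C_{x_k})\le1/k$. By continuity, $2w-x\in C_x$. As $x\in\ri C_x$, the midpoint $w$ of $x$ and $2w-x$ lies in $A_x$. In the same way $w\in A_{x'}$. Cells that meet are equal, so $y\in R_{x'}=R_x$. This contradicts $P(y-x)\notin O$.

\step{Step 4: Covering.} For each large $k$, choose a maximal family $\{T_{k,x}\}_{x\in F_k}$ of pairwise disjoint tubes. It is countable, because tubes have nonempty interior. Every tube meets a member of the family. By \eqref{eq:engulf} and the definition of $N_{k,x}$,
\[
\bigcup_{x'\in F}R_{x'}\subset\bigcup_{x\in F_k}\big(x+\{z\in\Lambda B_{k,x}:Pz\in N_{k,x}\}\big).
\]
The selected tubes are disjoint and lie within distance $r$ of $F$. So \eqref{eq:vol} gives
\[
\Leb\Big(\bigcup_{x'\in F}R_{x'}\Big)\le c\,\eta_k\sum_{x\in F_k}\Leb(T_{k,x})\le c\,\eta_k\,\Leb\{y:\dist(y,F)\le r\}.
\]
The right side tends to zero by Step 3. \epf

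\noindent\textbf{Proof of Theorem \ref{Th4}.}

\step{Step 1: Conditional purification.} Let $S$ be a Borel set, and let $\kappa$ be a Borel map on $S$ such that the conditional laws of $\mu_0|_S$ given $\kappa$ are atomless. Let $q:S\to[0,1]$ be Borel. We claim that there is a Borel $q^*:S\to\{0,1\}$ with
\begin{equation}\label{eq:lyap}
\int_Sb(\kappa(y))\,(1,y)\,(q^*-q)(y)\,\mu_0(dy)=0\qquad\text{for all bounded Borel }b .
\end{equation}
This is the conditional Lyapunov theorem \citep{de}; we include the argument, which follows \citet{lind}. The $[0,1]$-valued solutions of \eqref{eq:lyap} form a nonempty, convex, weak$^*$ compact subset of $L^\infty(\mu_0|_S)$. Let $q^*$ be an extreme point. Suppose that $S'=\{\varepsilon\le q^*\le1-\varepsilon\}$ has positive measure for some $\varepsilon>0$. The normalized restriction of $\mu_0$ to $S'$ also has atomless conditional laws. Lemma \ref{lm4} then gives a nonzero bounded $h$ on $S'$ such that $q^*\pm\varepsilon'h$ are solutions for small $\varepsilon'$. This is a contradiction, so $q^*\in\{0,1\}$ a.e.

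\step{Step 2: Splitting the prior.} Let $B_1,B_2$ be complementary Borel sets. We show that there are complementary Borel sets $E_1,E_2$ with $\mu|_{B_i}\preccurlyeq\mu_0|_{E_i}$ for $i=1,2$.

Let $q_i(y)=\hat p(Z\in B_i\mid Y=y)$. For $\varphi\in\Phi$,
\begin{equation}\label{eq:split}
\int\varphi q_i\,d\mu_0-\int_{B_i}\varphi\,d\mu=\int_{B_i}J_\varphi\,d\mu .
\end{equation}
Let $S$ be the union of the non-singleton cells $A$ with $\mu_{\mid A}(B_1)>0$ and $\mu_{\mid A}(B_2)>0$. We omit the $\lambda$-null set of cells for which $\mu_{\mid A}$ is not carried by $A\cap G$. Since $Y\in A_Z$ almost surely, $q_1\in\{0,1\}$ a.e.\ outside $S$.

For $y\in S$ with cell $A$, let $M(y)$ be the least $M$ such that
\[
\mu_{\mid A}\{x\in B_i:(x,y)\in\Gamma_M\}\ge1/M\qquad\text{for }i=1,2 .
\]
By Lemma \ref{lm1}, this is a finite Borel function. Cut each set $\{y\in S:M(y)=M\}$ into countably many Borel pieces $Q$ of diameter at most $M^{-3}$. Let $\kappa(y)$ record the cell and the piece containing $y$. By Corollary \ref{Co1}, the conditional laws given $\kappa$ are atomless. Apply Step 1 to $q_1$, and put $w=q^*-q_1$ on $S$ and $w=0$ elsewhere. Then $|w|\le1$, and $q_1+w$ is a.e.\ the indicator of a Borel set $E_1$. Let $E_2$ be its complement. For $\lambda$-a.e.\ $A$ and every piece $Q$,
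\[
\int_Q(1,y)\,w(y)\,\mu_{0\mid A}(dy)=0 .
\]

Fix such $A$ and $Q$, a point $y_0\in Q\cap A$, and $M=M(y_0)$. Let $\varphi\in\Phi$, and let $x\in B_i\cap A\cap G$ satisfy $(x,y_0)\in\Gamma_M$. By \eqref{eq:local}, the convex function $\varphi^x$ lies between $0$ and $MJ_\varphi(x)$ on the ball of radius $1/M$ about $y_0$ in $\aff A$. Convexity then gives
\[
|\varphi^x(y)-\varphi^x(y_0)|\le M^2J_\varphi(x)\,|y-y_0|\le J_\varphi(x)/M\qquad\text{for }y\in Q\cap A .
\]
Since $w$ annihilates affine functions on $Q$, we get $|\int_Q\varphi w\,d\mu_{0\mid A}|\le\mu_{0\mid A}(Q)J_\varphi(x)/M$. The admissible points $x$ have $\mu_{\mid A}$-measure at least $1/M$. Averaging over them gives
\[
\Big|\int_Q\varphi w\,d\mu_{0\mid A}\Big|\le\mu_{0\mid A}(Q)\int_{B_i}J_\varphi\,d\mu_{\mid A}.
\]
Summing over $Q$ and integrating over $A$, we obtain $|\int\varphi w\,d\mu_0|\le\int_{B_i}J_\varphi\,d\mu$ for $i=1,2$. The indicators of $E_1$ and $E_2$ are $q_1+w$ and $q_2-w$, so \eqref{eq:split} yields $\int_{E_i}\varphi\,d\mu_0\ge\int_{B_i}\varphi\,d\mu$, as required.

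\step{Step 3: Iteration.} Restrictions of $\mu_0$ are absolutely continuous, so Step 2 applies again to each pair $(\mu|_{B_i},\mu_0|_{E_i})$ of positive mass, after normalization. Enumerate the rational balls, and let $\mathcal P_k$ be the partition of $\R^n$ generated by the first $k$ of them. By induction we obtain successively finer partitions $\{E_B\}_{B\in\mathcal P_k}$ of the states such that $\mu|_B\preccurlyeq\mu_0|_{E_B}$ for all $B\in\mathcal P_k$. In particular, these two measures have the same mass and the same first moment.

Let $\mathcal F_k$ be the $\sigma$-field generated by the events $\{Y\in E_B\}$, $B\in\mathcal P_k$, and let $Z\sim\mu$. Then $\E[Y\mid\mathcal F_k]$ has the same law as the conditional expectation of $Z$ given the element of $\mathcal P_k$ that contains it. By martingale convergence, the former tends to $T(Y):=\E[Y\mid\mathcal F_\infty]$ and the latter tends to $Z$. Hence $T(Y)\sim\mu$. Since $T(Y)$ is $\mathcal F_\infty$-measurable, $\E[Y\mid T(Y)]=T(Y)$. \epf

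\end{document}
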